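# Transversal entangling gates in constant time between radially separated ion strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error correction in a Quantum Spring Array (QSA) calls for transversal entangling gates between strings of $n$ ions held in separate potential wells. Existing proposals route these gates through one pair of collective modes and remove unwanted couplings with spin echoes. Here we prove that, at fixed force per ion, every gate of that kind takes a time at least linear in $n$, and we construct a gate whose duration does not depend on $n$. We show that the inter-well mode splittings have a fixed sum, and that grading the transverse trap frequency along the strings shares this sum among all modes. Each ion pair is then driven with four tones of closed-form amplitude, without echoes. The gate time, the force per ion, the range of trap frequencies and the error per ion are all bounded independently of $n$. For uniform pair coupling, the gate time is within a factor 3.8 of a lower bound that holds for every pulse shape and frequency profile. All results are analytical and refer to harmonic motion in the Lamb-Dicke and rotating-wave approximations.

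## I. Introduction

Ions in separate potential wells can exchange motion and become entangled through their Coulomb interaction [1]. Valentini *et al.* [2] built the QSA architecture on this effect and demonstrated coupling between ion strings along both directions of a trap lattice. When each string stores a code block, the basic logical operation is a transversal gate, which entangles every ion with its partner in the neighboring well and with no other ion.

This pattern is hard to produce because an ion's partner is farther away than its neighbors in the string. Reference [2] combined geometric cancellation with a spin echo, simulated a fidelity of 0.99 for $n=4$, and left larger strings open. Bolsmann *et al.* [3] recently extended the scheme to arbitrary $n$, using $O(n)$ time intervals and $O(n^2)$ echo pulses. Their gate is faster than sequential gates for selected register sizes. Both works use only the axial common and stretch modes.

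Parallel gates within a single crystal are better developed [4]. Different pairs can be given different frequency bands [5,6]. However, the drive then has to grow with the detuning of the band [5], and for disjoint gates it is found numerically to grow as the square root of the ion number [6]. Crosstalk can also be limited by keeping simultaneous gates far apart [7]. Closest to our approach, Olsacher *et al.* [8] used optical tweezers to localize modes for parallel gates in one chain. Localization by stepped trap frequencies was proposed in Ref. [9], and local radial modes have been studied experimentally in a tapered trap [10]. A lower bound on the drive is known for a single gate [11], and a trace-norm estimate has been conjectured for multiqubit gates [12].

In this work, we determine how fast a transversal gate between two wells can be. Section II introduces the model and a sum rule for the mode splittings. Section III gives speed limits, which show that no refinement of the two-mode schemes [2,3] avoids a time linear in $n$. Section IV constructs a gate that reaches the general limit up to a constant factor. Derivations are given in the appendices. We report no experiments or simulations.

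## II. Theory: Driven motion of two coupled ion strings

### A. Mode structure and sum rule

We consider two mirror-image strings in the plane $y=0$. Ion $j$ is at $(x_j,z_j)$ with $x_j>0$, and its partner $j'$ is at $(-x_j,z_j)$. Motion along $y$ decouples from the other directions at harmonic order. With $\hbar=1$, its local-phonon Hamiltonian [13] is $H_0=\sum h_{jk}a_j^\dagger a_k$, where

$$
h_{jj}=\varepsilon_j,\qquad h_{jk}=\frac{q^2}{8\pi\epsilon_0 m_{\rm ion}\sqrt{\varepsilon_j\varepsilon_k}\,|\vec r_j-\vec r_k|^3}. \tag{1}
$$

The local frequencies $\varepsilon_j=\varepsilon_{j'}$ include the static Coulomb shifts. Let $J$ and $K$ be the $n\times n$ hopping matrices within and between the strings. The in-phase and out-of-phase modes are the eigenvectors of

$$
h_\pm=\mathrm{diag}(\varepsilon)+J\pm K .
$$

The rate $\Omega_j=2K_{jj}$ is the coupling rate that pair $j$ would have in isolation. We write $\bar\Omega$, $\Omega_{\min}$ and $\Omega_{\max}$ for its mean and extreme values.

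The matrix $K$ is positive semidefinite, an instance of reflection positivity. Indeed, with $X=x_j+x_k$ and $z=z_j-z_k$,

$$
(X^2+z^2)^{-3/2}=\int_0^\infty\! d\tau\int\frac{d^2p}{2\pi}\,e^{-(|p|+\tau)X+ip_1z},
$$

which exhibits $K$ as a Gram matrix. The ordered eigenvalues of $h_\pm$ therefore form doublets with splittings $S_r=\omega_r^+-\omega_r^-\ge0$. Taking the trace of $h_+-h_-$ gives

$$
\sum_{r=1}^n S_r=n\bar\Omega . \tag{2}
$$

A collective enhancement of one splitting is thus paid for by the other doublets.

### B. State-dependent forces

We add a drive $\sum_jZ_j[f_j(t)a_j^\dagger+\mathrm{H.c.}]$ on all $2n$ ions for a time $T$. Its strength is measured by

$$
g_j^2=\frac1T\int_0^T|f_j|^2dt,\qquad g=\max_j g_j .
$$

This description includes sequential gates, geometric cancellation (constant phases of $f_j$) and spin echoes (sign changes of $f_j$).

Let $\omega_m$ and $b_{jm}$ be the normal-mode frequencies and vectors. The Magnus expansion terminates at second order [14]. It displaces mode $m$ by $\sum_jZ_j\alpha_{jm}$ and applies $\exp(i\sum_{j<k}\Theta_{jk}Z_jZ_k)$, with

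$$
\begin{aligned}
\alpha_{jm}&=-ib_{jm}\int_0^Tf_je^{i\omega_mt}dt,\\
\Theta_{jk}&=-\mathrm{Im}\int_0^T\!dt\int_0^t\!dt'\,[\bar f_j(t)f_k(t')+\bar f_k(t)f_j(t')]\,[e^{-ih(t-t')}]_{jk}.
\end{aligned}\tag{3}
$$

The target gate is $\prod_j\exp(-i\frac\pi4Z_jZ_{j'})$, as in Refs. [2,3].

Let $\delta\Theta$ be the deviation from the target phases, and let the modes be thermal with occupations $\bar n_m\le\bar n$. The entanglement fidelity satisfies $F\ge|\mathbb E\,e^{i\phi-D}|^2$. Here the average is over $Z_j=\pm1$, $\phi=\sum_{j<k}\delta\Theta_{jk}Z_jZ_k$, and $D=\sum_m(\bar n_m+\frac12)|\sum_jZ_j\alpha_{jm}|^2$. Since $e^{-D}\cos\phi\ge1-D-\phi^2/2$,

$$
1-F\le(2\bar n+1)\sum_{j,m}|\alpha_{jm}|^2+\sum_{j<k}\delta\Theta_{jk}^2 . \tag{4}
$$

## III. Speed limits for transversal gates

This section states three lower bounds on the gate time, all derived in Appendix A.

The first holds for any frequency profile in Eq. (1) and any drive. If every pair acquires a phase $|\Theta_{jj'}|\ge\pi/4$, then

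$$
T\ge\left(\frac{2}{g^2\bar\Omega}\right)^{1/3}. \tag{5}
$$

Neither closed phase-space loops nor the absence of crosstalk is assumed. The time scale is set by the coupling of single ions, however large the collective coupling may be.

The other two bounds use only the normal-mode form of Eq. (3), so they also apply to axial modes. If the target gate is produced by $R$ modes, all with closed loops, then

$$
T\ge\frac{\pi}{\sqrt{8e}}\,\frac{n}{Rg}>0.67\,\frac{n}{Rg}. \tag{6}
$$

If these modes form doublets with vectors $(u_r,\pm u_r)/\sqrt2$, then also

$$
T\ge\frac{\pi}{(4e)^{2/3}}\,\frac{n}{\sum_r(g^2S_r)^{1/3}}. \tag{7}
$$

Equations (6) and (7) allow arbitrary phases within each string. If the matrix of inter-well phases has a relative error $\lambda<1$ in operator norm, they hold with $g^2$ replaced by $g^2/(1-\lambda)$.

The gates of Refs. [2,3] have $R=2$, so their duration must grow linearly with $n$ at fixed $g$. Equation (7) indicates how to do better. Under the constraint (2), the sum $\sum_rS_r^{1/3}$ is smallest when one doublet carries all the splitting and largest when the splittings are equal.

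## IV. Transversal gates in graded wells

In this section, we let $\varepsilon_j$ vary along the strings, in the same way in both wells. Each ion is then resonant with its partner and detuned from its neighbors, so each pair obtains its own doublet.

### A. Pulse construction

We measure all frequencies from a common reference and use tones on the grid $\nu\in(2\pi/T)\mathbb Z$, as in Refs. [5,6,11]. For $f_j=\sum_\nu c_{j\nu}e^{-i\nu t}$ with real amplitudes, define $\rho_j(\omega)=\sum_\nu c_{j\nu}/(\omega-\nu)$. Direct integration of Eq. (3) gives

$$
\begin{aligned}
\alpha_{jm}&=b_{jm}(1-e^{i\omega_mT})\rho_j(\omega_m),\\
\Theta_{jk}&=2T\sum_\nu c_{j\nu}c_{k\nu}[(h-\nu)^{-1}]_{jk}
-2\sum_mb_{jm}b_{km}\rho_j(\omega_m)\rho_k(\omega_m)\sin\omega_mT .
\end{aligned}\tag{8}
$$

The first term of $\Theta_{jk}$ vanishes for ions that share no tone. The remaining errors are controlled by the values $\rho_j(\omega_m)$.

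For pair $j$ we take the four grid tones nearest the center of its doublet. We write them as $\nu_l=\bar\nu_j+2\pi l/T$ with $l=-\frac32,-\frac12,\frac12,\frac32$. In the variable $x=(\omega-\bar\nu_j)T/2\pi$, the two modes lie at $x_0\pm s$, where $|x_0|\le\frac12$ and $s=S_jT/4\pi$. Both ions receive the pulse

$$
f_j=f_{j'}=C_j\sum_lw_l\,Q(l)\,e^{-i\nu_lt},\qquad w=(-1,3,-3,1),\qquad Q(x)=(x-x_0)^2-s^2. \tag{9}
$$

Its peak amplitude is at most $2g_j$. By partial fractions,

$$
\rho_j=\frac{T}{2\pi}\,\frac{6C_j\,Q(x)}{(x^2-\frac14)(x^2-\frac94)} . \tag{10}
$$

Both loops of the doublet therefore close for any $T$, and $\rho_j$ falls quadratically away from the doublet. If a tone coincides with one of the two modes, its amplitude vanishes and all expressions are understood by continuity.

We fix $C_j$ by setting the first term of $\Theta_{jj'}$ to $-\pi/4$. Writing that term as $-M_jg_j^2\Omega_jT^3/4\pi^2$ defines an efficiency $M_j$, and

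$$
g_j^2=\frac{\pi^3}{M_j\Omega_jT^3}. \tag{11}
$$

As for fast gates between single ions in microtraps [15], $T$ may be shorter than the exchange time.

### B. Gate time and error for arbitrary strings

We characterize the hopping by

$$
W=\gamma\max_j\sum_k(J_{jk}+K_{jk}),\qquad v=\max_{j\ne k}|j-k|^3(J_{jk}+K_{jk}),
$$

where $\gamma=(\Omega_{\max}/\Omega_{\min})^{1/2}$. If neighboring ions are at least $a$ apart along $z$, Eq. (1) gives $v\le q^2/(4\pi\epsilon_0m_{\rm ion}\varepsilon_{\min}a^3)$ and $W\le\gamma[2\zeta(3)v+\Omega_{\max}/2]$. Neither bound involves $n$, and the spacing need not be uniform.

We assume that, for some period $P$ and frequency step $\Delta$,

$$
\begin{gathered}
|\varepsilon_j-\varepsilon_k|\ge\Delta\quad\text{unless } j\equiv k \pmod P,\\
\Delta\ge10W,\qquad N\equiv\Delta T/2\pi\ge10,\qquad\Omega_{\max}T\le2 .
\end{gathered}\tag{12}
$$

A sawtooth with $P$ levels meets the first condition within a frequency range $(P-1)\Delta$, for any $n$. The pulse of pair $j$ is computed from $h^{(j)}$, the matrix $h$ with the other pairs congruent to $j$ deleted. For $P\ge n$, this is $h$ itself.

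**Main result.** *Under conditions (12), for every $n$, the pulses (9) implement the transversal gate with*

$$
g_j^2\le\frac{7\pi^3}{2\,\Omega_jT^3},\qquad\text{so that}\qquad T\le4.8\,(g^2\Omega_{\min})^{-1/3}. \tag{13}
$$

*The error per pair satisfies*

$$
\frac{1-F}{n}\le(4\bar n+2+g^2T^2)\,\delta^2,\qquad
\delta=\frac{8\eta g}{N\Delta}+\frac{vgT^2}{P^3}, \tag{14}
$$

*where $\eta=5W/3\Delta\le1/6$. The second term of $\delta$ is absent if $P\ge n$.*

The proof is given in Appendix B. At fixed $T$, the two terms of $\delta$ fall as $\Delta^{-3}$ and $P^{-3}$. The step and period needed for a given error per pair are thus independent of $n$. Comparison with Eq. (5) shows that the gate time is optimal within a factor $3.8\,(\bar\Omega/\Omega_{\min})^{1/3}$.

### C. Weak gradients

The condition $\Delta\ge10W$ is conservative. To remove it, we consider an idealized infinite ladder with $\varepsilon_j=\varepsilon_0+j\Delta$, whose hopping rates $J_k$ and $K_k$ depend only on the distance $k$ in sites. This is a Wannier-Stark problem [16], solved in Appendix C. With $\Omega=2K_0$, its spectrum is

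$$
\omega_r^\pm=\varepsilon_0+r\Delta\pm\Omega/2 . \tag{15}
$$

Every doublet has exactly the splitting of an isolated pair, for any nonzero gradient.

We drive $n$ pairs, with integer $N\ge10$, $\Omega T\le\pi$, and the grid placed so that $x_0=0$. Let $p$ be the weight of an ion in the doublet assigned to it. Let $\eta^2$ now bound its weight in all other eigenvectors of $h_+$ or of $h_-$. Then

$$
M_j\ge\frac34p-\frac5{N^2},\qquad
\frac{1-F}{2n}\le(2\bar n+1)\mathcal E+61\mathcal E^2,\qquad
\mathcal E=\left(\frac{5\eta g}{N\Delta}\right)^2. \tag{16}
$$

Define $\sigma^2=2\Delta^{-2}\sum_{k\ge1}(J_k+K_k)^2$. Assigning doublet $j$ to pair $j$ gives $p\ge1-\sigma^2$ and $\eta\le\sigma$. For large $\sigma$, a shifted assignment gives $p\ge(1+12\sigma^2)^{-1/2}$ and $\eta\le1$.

At the longer time $T=2\pi/\Omega$, all modes lie on the grid. The gate is then exact, with $M_j\ge p/2-6/N^2$.

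A finite ladder can be padded with idle pairs at both ends. The bound on $M_j$ in Eq. (16) is unchanged, and Eq. (14) holds with $\delta\to\sqrt{\mathcal E}$ as the padding grows, uniformly in $n$.

### D. Trapping potential and example parameters

A monotone gradient is compatible with exact RF nulls. We add a quadrupole term to an RF potential of the hexapole type discussed in Ref. [17]:

$$
\phi_{\rm RF}\propto y\left[x^2-\frac{y^2}3-\frac{d(z)^2}4\right],\qquad d(z)^2=d_0^2+\beta z .
$$

This potential obeys Laplace's equation, and its gradient vanishes on the two curves $y=0$, $x=\pm d(z)/2$. Along them, the pseudopotential gives $\omega_y^2\propto d(z)^2+\beta^2/16$. Two slightly diverging RF nulls therefore grade both wells symmetrically. The accompanying variation of $\Omega_j$ is allowed in Sec. IV B, but not in the ideal ladder. A sawtooth would need local control, for example with tweezers [8].

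Table I evaluates Eqs. (11) and (16) for a ladder of $^{40}\mathrm{Ca}^+$ ions with spacing 10 μm, well separation 29 μm and transverse frequency 2.4 MHz. These values give $\Omega/2\pi=1.50$ kHz and $J_1/2\pi=18.3$ kHz. The gradient is about 2% per ion.

**Table I.** Analytical bounds for the ideal ladder at $\bar n=0$, valid for any number of driven pairs.

| $T$ (μs) | $N$ | $\Delta/2\pi$ (kHz) | $\sigma^2$ | $g/2\pi$ (kHz) | Error per ion |
|---|---|---|---|---|---|
| 190 | 10 | 52.6 | $\le0.27$ | $\le5.0$ | $\le7\times10^{-4}$ |
| 300 | 16 | 53.3 | $\le0.26$ | $\le2.4$ | $\le6\times10^{-5}$ |

The first row has the duration of the single-pair gate demonstrated in Ref. [2]. For comparison, consider one doublet split by 15 kHz, the largest radial coupling measured there. At the same $g$, Eq. (7) requires $T\ge14n$ μs, which exceeds 190 μs from $n=14$ onward. The same force gives a larger $g$ on low-frequency axial modes, so the axial schemes can remain preferable for short strings.

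## V. Conclusions and Outlook

We have shown that the optimal duration of a transversal gate between two ion strings is, within a constant factor, that of a gate on one isolated pair. Table II compares this with the earlier proposals. The entangling layer of a logical CNOT, or of Steane-type syndrome extraction [18], therefore need not slow down as the code block grows.

**Table II.** Transversal gates on $n$ pairs at fixed drive strength $g$.

| Scheme | Modes | Echo pulses | Gate time |
|---|---|---|---|
| Refs. [2,3] | 2 | $O(n^2)$ | $\ge0.33\,n/g$, by Eq. (6) |
| This work, conditions (12) | $2n$ | 0 | $\le4.8\,(g^2\Omega_{\min})^{-1/3}$ |
| Any drive in model (1) | any | any | $\ge1.25\,(g^2\bar\Omega)^{-1/3}$, by Eq. (5) |

The construction needs a graded trap and a force addressed to each pair, whereas Refs. [2,3] use a global force with addressed echoes. Our error bounds cover residual motion and crosstalk within the model. They do not include heating, laser noise, anharmonicity or asymmetry between the wells. These effects, together with an electrode design for the graded potential, are the next steps toward an implementation.

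## Appendix A: Derivation of the speed limits

Let $\Theta^{AB}$ be the $n\times n$ matrix with entries $\Theta_{jk'}$. Let $G_A(t)$ and $G_B(t)$ be the diagonal matrices of the drives on the two strings. The inter-well block of the propagator is

$$
\tfrac12(e^{-ih_+t}-e^{-ih_-t})=-i\int_0^te^{-ih_-(t-t')}Ke^{-ih_+t'}dt'.
$$

Inserting it into Eq. (3) gives

$$
\Theta^{AB}=\mathrm{Re}\int_0^T\left[Y_A^\dagger KX_B+(Y_B^\dagger KX_A)^{\mathsf T}\right]dt, \tag{A1}
$$

where $X(t)=\int_0^te^{-ih_+(t-t')}G(t')dt'$ and $Y(t)=\int_t^Te^{-ih_-(t-t')}G(t')dt'$.

**Equation (5).** For a unit vector $u$, the Cauchy-Schwarz inequality gives $\|X(t)u\|^2\le t\int_0^T\|Gu\|^2dt'\le g^2tT$. Likewise, $\|Y(t)\|^2\le g^2(T-t)T$. Since $K\ge0$, its trace norm is $n\bar\Omega/2$. Hence

$$
\frac{n\pi}4\le\|\Theta^{AB}\|_{\rm tr}\le n\bar\Omega g^2T\int_0^T\!\sqrt{t(T-t)}\,dt=\frac\pi8\,n\bar\Omega g^2T^3 .
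$$

**A determinant bound.** Write $\mu(O)$ for the geometric mean of the $n$ largest singular values $s_i$ of an operator $O$. We use three facts:

- Horn's inequality [19] states that $\mu(O_1O_2)\le\mu(O_1)\mu(O_2)$.
- The arithmetic-geometric mean inequality gives $\mu(O)\le\|O\|_F/\sqrt n$, with $\|\cdot\|_F$ the Frobenius norm.
- If $s_i\le c/i$ for all $i$, then $\mu(O)\le ec/n$, because $n!\ge(n/e)^n$.

The target has $\mu(\Theta^{AB})=|\det\Theta^{AB}|^{1/n}=\pi/4$. Shifting phases by multiples of $\pi/2$ cannot lower this value, since $4\Theta^{AB}/\pi$ remains an integer matrix with odd determinant. A relative error $\lambda$ lowers it by at most a factor $1-\lambda$. Below, complex spaces are treated as real ones.

**Equation (6).** Expand $b_{jm}f_je^{i\omega_mt}=\sum_lc_{jml}e^{2\pi ilt/T}$. Closure removes the term $l=0$, and Eq. (3) becomes

$$
\Theta_{jk'}=\frac{T^2}\pi\sum_m\sum_{l\ne0}\frac{\mathrm{Re}(\bar c_{jml}c_{k'ml})}l .
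$$

Thus $\Theta^{AB}=(T^2/\pi)A^{\mathsf T}LB$, where $A$ and $B$ collect the coefficients of the two strings and $L=\mathrm{diag}(1/l)$. Parseval's identity gives $\|A\|_F^2+\|B\|_F^2\le Rg^2$. Each value of $|l|$ occurs $4R$ times, so $s_i(L)\le4R/i$. Therefore

$$
\frac\pi4\le\frac{T^2}\pi\cdot\frac{Rg^2}{2n}\cdot\frac{4eR}n .
$$

**Equation (7).** Here Eq. (A1) holds with $K=\sum_r\frac12S_ru_ru_r^{\mathsf T}$. The functions $y_{jr}^\pm(t)=u_{jr}\int_0^te^{i\omega_r^\pm t'}f_j\,dt'$ vanish at $t=0$ and $t=T$. The two terms of Eq. (A1) are then equal, because in the frequency domain both have the kernel $[(\omega_r^+-\nu)(\omega_r^--\nu)]^{-1}$. This gives

$$
\Theta_{jk'}=-\sum_rS_r\,\mathrm{Re}\int_0^T\bar y_{jr}^-\,e^{-iS_rt}\,y_{k'r}^+\,dt .
$$

Let $\Sigma=\sum_rS_r^{1/3}$. Let $A$ and $B$ have columns $(S_r^{1/6}\dot y_{jr}^-)_r$ and $(S_r^{1/6}\dot y_{k'r}^+)_r$, so that $\|A\|_F^2,\|B\|_F^2\le g^2T\Sigma$. Then $\Theta^{AB}=-A^{\mathsf T}L^{\mathsf T}ULB$. Here $U$ is orthogonal, and $L$ acts in block $r$ as $S_r^{1/3}$ times integration of zero-mean functions.

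Integration maps $\cos(\pi lt/T)$ to $(T/\pi l)\sin(\pi lt/T)$. The singular values of $L$ are therefore $S_r^{1/3}T/\pi l$, each occurring twice. At most $2T\Sigma/\pi\tau$ of them reach a given value $\tau$, so $s_i(L)\le2T\Sigma/\pi i$. Hence

$$
\frac\pi4\le\frac{g^2T\Sigma}n\left(\frac{2eT\Sigma}{\pi n}\right)^2 .
$$

## Appendix B: Bounds for graded strings

We fix a pair $j$ and write $V_\pm=J\pm K$. In parts 1 and 2, $h$ and $h_\pm$ refer to the reduced matrix $h^{(j)}$.

### 1. Localization

By Gershgorin's theorem, $h_\pm$ has exactly one eigenvalue $\omega^\pm$ within $0.1\Delta$ of $\varepsilon_j$. All others are at least $0.9\Delta$ from $\varepsilon_j$, and so have $|x|\ge0.8N-\frac12\ge0.75N$. The four tones lie within $0.1\Delta+4\pi/T\le0.3\Delta$ of $\varepsilon_j$. In particular, non-congruent pairs share no tone.

For $|\nu-\varepsilon_j|\le0.3\Delta$, let $\psi_\pm(\nu)=\mathbf e_j+\xi_\pm$, with $(\xi_\pm)_j=0$, solve $(h_\pm-\nu)\psi_\pm=0$ on all sites except $j$. Diagonal dominance gives a unique solution, with

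$$
0.7\Delta\,\|\xi_\pm\|_1\le(W/\gamma)(1+\|\xi_\pm\|_1),\qquad\text{hence}\qquad\gamma\|\xi_\pm\|_1\le\eta\le\tfrac16 .
$$

The eigenvector for $\omega^\pm$ is $\psi_\pm(\omega^\pm)$. Ion $j$ therefore has weight at most $\eta^2$ in all other modes. Projecting onto this eigenvector gives

$$
(h_\pm-\nu)\psi_\pm(\nu)=(\omega^\pm-\nu)D_\pm\mathbf e_j,\qquad D_\pm=\psi_\pm(\omega^\pm)\cdot\psi_\pm(\nu), \tag{B1}
$$

with $|D_\pm-1|\le\eta^2\le\frac1{36}$. Positivity of $K$ implies $|K_{kl}|\le\sqrt{K_{kk}K_{ll}}$, so

$$
|\psi_-^{\mathsf T}K\psi_+-K_{jj}|\le(2\eta+\eta^2)K_{jj}\le\tfrac{13}{36}K_{jj}.
$$

The resolvent identity now yields

$$
[(h-\nu)^{-1}]_{jj'}=-[(h_--\nu)^{-1}K(h_+-\nu)^{-1}]_{jj}=-\frac{\kappa(\nu)\,\Omega_j/2}{(\omega^+-\nu)(\omega^--\nu)}, \tag{B2}
$$

where $0.6<\frac{23}{36}(\frac{36}{37})^2\le\kappa\le\frac{49}{36}(\frac{36}{35})^2=1.44$.

For the two eigenvectors, $S_j\,\psi_-\cdot\psi_+=2\psi_-^{\mathsf T}K\psi_+$. Thus $0.6\,\Omega_j\le S_j\le1.4\,\Omega_j$, and $s\le2.8/4\pi<\frac14$.

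### 2. Required force

Let $\langle\cdot\rangle$ denote the average over the four tones with weights $(1,9,9,1)/20$. Then $g_j^2=20C_j^2\langle Q^2\rangle$, and

$$
\begin{aligned}
\langle Q\rangle&=0.45+x_0^2-s^2,\\
\langle Q^2\rangle&=\tfrac9{16}+2.7x_0^2-0.9s^2+(x_0^2-s^2)^2\ \ge\ 0.51+2x_0^2 .
\end{aligned}\tag{B3}
$$

Equation (B2) gives $M_j=\langle Q\kappa\rangle/\langle Q^2\rangle$. At most one tone has $Q<0$, and there $Q\ge-s^2$. Hence

$$
\langle Q\kappa\rangle\ge0.6\langle Q\rangle-0.84\cdot0.45\,s^2\ge0.27+0.6x_0^2-s^2 .
$$

The last expression minus $\frac27\langle Q^2\rangle$ is concave in $(x_0^2,s^2)$. It therefore suffices to check the corners $(0,0)$, $(\frac14,0)$, $(0,\frac1{16})$ and $(\frac14,\frac1{16})$. There, its ratio to $\langle Q^2\rangle$ is at least 0.48, 0.32, 0.40 and 0.29. Thus $M_j\ge\frac27$, which proves Eq. (13).

For $|x|\ge7.5$, we have $x^2|Q(x)|\le\frac{25}{21}(x^2-\frac14)(x^2-\frac94)$. Together with $C_j^2\le g^2/10.2$, Eq. (10) gives

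$$
|\rho_j|\le\frac94\,\frac{gT}{2\pi x^2}. \tag{B4}
$$

On every other mode of $h^{(j)}$, this is at most $4g/N\Delta$.

### 3. Gate error

We return to the full matrix $h$. Let $\chi(t)$ and $\tilde\chi(t)$ solve $\dot\chi+ih\chi=f_j\mathbf e_j$, with $\chi(0)=0$ and $\tilde\chi(T)=0$. Equation (3) then reads

$$
\sum_m|\alpha_{jm}|^2=\|\chi(T)\|^2,\qquad\Theta_{jk}=-\mathrm{Im}\int_0^T\bar f_k\,(\chi+\tilde\chi)_k\,dt . \tag{B5}
$$

We compare both solutions with the periodic function

$$
\chi^0(t)=-i\sum_\nu c_{j\nu}e^{-i\nu t}(h^{(j)}-\nu)^{-1}\mathbf e_j,
$$

extended by zero to the deleted pairs. Inserting $2\chi^0$ for $\chi+\tilde\chi$ in Eq. (B5) gives exactly the target phases. This is because every other pair either uses different tones or lies where $\chi^0$ vanishes.

The function $\chi^0$ solves the full equation up to a residual $\ell(t)$, supported on the deleted pairs. By unitarity, both $\|\chi(T)\|$ and $\|\chi+\tilde\chi-2\chi^0\|$ are at most

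$$
\delta_0=2\|\chi^0(0)\|+\int_0^T\|\ell\|\,dt .
$$

The Cauchy-Schwarz inequality in Eq. (B5) then gives $\sum_k\delta\Theta_{jk}^2\le g^2T^2\delta_0^2$. By Eq. (4), it remains to show that $\delta_0\le\delta$.

For the first term, $\chi^0(0)=-i\rho_j(h^{(j)})\mathbf e_j$. The pair's own doublet does not contribute, so $2\|\chi^0(0)\|\le8\eta g/N\Delta$.

For the second term, label the sites so that $j=0$. Set $y=V_\pm\psi_\pm(\nu)$ on the full string and $A=\max_{k\ne0}|k|^3|y_k|$. For $k\ne0$, we have $|\psi_k|\le|y_k|/0.7\Delta$. Using $|k|^3\le4|k-l|^3+4|l|^3$ in $y_k=V_{k0}+\sum_{l\ne0}V_{kl}\psi_l$ gives

$$
A\le v+4v\|\xi\|_1+\frac{4W}{0.7\Delta}A\le\frac53v+\frac47A ,
$$

so $A<4v$. The deleted sites are nonzero multiples of $P$. On them, $y$ has norm at most $4v\sqrt{2\zeta(6)}/P^3<6v/P^3$.

Equation (B1), Parseval's identity and Eq. (B3) finally give

$$
\int_0^T\|\ell\|\,dt\le T\,\frac{6v}{P^3}\,\frac{36}{35}\,\frac{gT}{2\pi}\left(\frac{0.45+x_0^2+s^2}{\langle Q^2\rangle}\right)^{1/2}\le\frac{vgT^2}{P^3},
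$$

since the ratio in parentheses is below 1.01. For $P\ge n$ no pair is deleted and $\ell=0$. This proves Eq. (14).

## Appendix C: Modes and gate on the uniform ladder

Under the transform $\hat u(\theta)=\sum_ju_je^{-ij\theta}$,

$$
h_\pm=\varepsilon_0\pm\frac\Omega2+i\Delta\partial_\theta+2\sum_{k\ge1}(J_k\pm K_k)\cos k\theta .
$$

A complete orthonormal set of eigenfunctions, with the eigenvalues (15), is

$$
\hat u_r^\pm=e^{-ir\theta+i\varphi_\pm(\theta)},\qquad\varphi_\pm=\frac2\Delta\sum_{k\ge1}\frac{J_k\pm K_k}k\sin k\theta .
$$

**Weights.** Let $p_k^\pm$ be the weight of site $j$ in the eigenvector $r=j+k$. Its second moment in $k$ is the mean of $(\varphi_\pm')^2$, which is at most $\sigma^2$. Hence $p_0^\pm\ge1-\sigma^2$.

For the shifted assignment, take $p=\max_k\frac12(p_k^++p_k^-)$. Spreading each averaged weight over a unit interval gives a density bounded by $p$, with second moment at most $\sigma^2+\frac1{12}$. Any such density has second moment at least $1/12p^2$, the value for the uniform density. This standard argument gives $p\ge(1+12\sigma^2)^{-1/2}$.

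Since $K_k\le\Omega/2$, Parseval's identity also gives

$$
\sum_k|p_k^+-p_k^-|\le2\|\varphi_+-\varphi_-\|_{\rm rms}\le\frac{2\pi\Omega}{\sqrt3\,\Delta}<3.63\,\frac{2s}N . \tag{C1}
$$

**Efficiency.** We now count $k$ from the assigned doublet. The tones $\pm l$ have equal power, and the average of $[(h-\nu)^{-1}]_{jj'}$ over them is

$$
\frac T{4\pi}\sum_k\left[p_k^+E_l(kN+s)-p_k^-E_l(kN-s)\right],\qquad E_l(x)=\frac x{x^2-l^2}.
$$

The term $k=0$ of the sum equals $-2sp/Q(l)$. For $|x|\ge N-\frac14$, we have $|E_l|\le1.06/N$ and $|E_l'|\le1.13/N^2$. By Eq. (C1), the other terms add up to at most $2s\cdot5/N^2$ in magnitude. Therefore

$$
M_j\ge p\,\frac{\langle Q\rangle}{\langle Q^2\rangle}-\frac5{N^2}.
$$

Equation (B3) gives $\langle Q\rangle/\langle Q^2\rangle\ge\frac34$ for $x_0=0$ and $s\le\frac14$.

For $s=\frac12$, this ratio is $\frac12$ and the two constants become 1.08 and 1.20, so $M_j\ge p/2-6/N^2$. Only the tones $l=\pm\frac32$ remain, and $e^{i\omega_mT}=1$ for all modes. Both error terms in Eq. (8) then vanish.

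**Error.** For $s\le\frac14$, doublet $k\ne0$ lies at $|x|\ge0.975N|k|$. Equation (B4) gives $|\rho_j|\le2.5g/(N\Delta k^2)$ there, so $\sum_m|\alpha_{jm}|^2\le\mathcal E$.

Moreover, $|b_{jm}\rho_j(\omega_m)|\le\sqrt{\mathcal E/8}/k^2$. Summed over modes at fixed ion, or over ions at fixed mode, this is at most $\frac{\pi^2}3\sqrt{\mathcal E/2}$. By Eq. (8), the phase errors involving any one ion add up to at most $\pi^4\mathcal E/9<11\mathcal E$ in magnitude. Equation (4) then gives Eq. (16).

**Finite ladders.** We apply Appendix B 3 to the function $\chi^0$ of the infinite ladder, restricted to the finite one. The residual $\ell$ is bounded by the norm of the hopping matrix times the norm of the discarded tail of $\chi^0$. Each Fourier component of $\chi^0$ is a translate of a fixed square-summable vector. The tail therefore tends to zero with the padding, uniformly in $j$ and $n$.
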